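\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ud}{\mathsf{UD}}
\newcommand{\Vc}{V_{\mathsf{core}}}
\newcommand{\on}{{\mathsf{on}}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\fvs}{\textsc{Feedback Vertex Set}}
\newcommand{\cp}{\textsc{Cycle Packing}}

\title{Optimal Dynamic Feedback Vertex Set and Cycle Packing\\ on Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal update time for \fvs{} and \cp{} on unit disk graphs whose points are inserted and deleted. An et al.\ (ISAAC 2024) obtained $O(\log n)$ update time and $2^{O(\sqrt k)}$ query time, where $k$ is the solution size, and asked for a trade-off between the two. We give a deterministic linear-size data structure with the same query time and $O(\log n/\log\log n)$ worst-case update time. This is below the $\Omega(\log n)$ bound that holds for planar graphs under edge updates. More generally, for every $1\le q\le n$, we achieve update time $O(1+\log(n/q)/\log\log n)$ with query time $2^{O(\sqrt k)}+O(q)$. We prove a matching cell-probe lower bound for every $q$. It holds for every fixed $k$, and it allows amortization and Las Vegas randomization.
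\end{abstract}

\section{Introduction}

The \emph{unit disk graph} $\ud(V)$ of a planar point set $V$ joins two points whenever their distance is at most one. These graphs are a standard model of wireless networks, and many problems that are NP-hard on them can be solved in time subexponential in the solution size~\cite{AO21,AO24}. An et al.~\cite{An24} introduced the dynamic versions of five such problems, in which points are inserted into and deleted from $V$. For three of them, their update time does not depend on the number $n$ of points. This paper is about the other two.
\begin{itemize}
\item \textsc{$k$-Feedback Vertex Set}: find at most $k$ vertices that meet every cycle of $\ud(V)$, or report that there is no such set.
\item \textsc{$k$-Cycle Packing}: decide whether $\ud(V)$ has $k$ vertex-disjoint cycles.
\end{itemize}
The integer $k$ is part of the query. We treat \cp{} as a decision problem because $k$ cycles may have $\Theta(n)$ vertices.

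For both problems, An et al.\ obtained $O(\log n)$ update time and $2^{O(\sqrt k)}$ query time. They observed that the dependence on $k$ is tight under ETH, and they asked whether query time can be traded for update time. The logarithm comes from link-cut trees~\cite{ST83}, and it may look unavoidable: merely maintaining whether a planar graph has a cycle takes $\Omega(\log n)$ time per edge update~\cite{PD06,BHJK25}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l||c|c|c}
\hline
 & Update time & Query time & Space\\
\hline
An et al.~\cite{An24} & $O(\log n)$ & $2^{O(\sqrt k)}$ & $O(n)$\\
\hline
Theorem~\ref{thm:main}, $q=1$ & $O(\log n/\log\log n)$ & $2^{O(\sqrt k)}$ & $O(n)$\\
\hline
Theorem~\ref{thm:main} & $O(1+\log(n/q)/\log\log n)$ & $2^{O(\sqrt k)}+O(q)$ & $O(n)$\\
\hline
Theorem~\ref{thm:lower} & $\Omega(1+\log(n/q)/\log\log n)$ & $O(q)$ for a fixed $k$ & any\\
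\hline
\end{tabular}
\caption{Bounds for \fvs{} and \cp, for any $1\le q\le n$. Our upper bounds are deterministic and worst-case. The lower bound also applies to expected amortized time.}
\label{tab:results}
\end{table}

\paragraph{Our results.}
We remove a factor of $\log\log n$ from the update time, and we determine the whole trade-off between the update time and the part of the query time that depends on $n$. See Table~\ref{tab:results}. In particular, update time $\Theta(\log n/\log\log n)$ is optimal, and any update time $o(\log n/\log\log n)$ forces query time $n^{1-o(1)}$.

We keep the kernel of~\cite{An24} and the algorithms that solve the two problems on it. What changes is how the kernel is maintained. The hard instances of~\cite{PD06} are planar at every moment, but the union of their edges over time is far from planar. Updates to a unit disk graph are local, so they can be simulated by switching edges on and off in a single planar graph. For such a graph we maintain a chain of $O(\log n/\log\log n)$ smaller and smaller compressions. An update passes through each of them in constant time by table lookup. The main difficulty is to rebuild a compression in time proportional to its own size, without reading the larger graph that it compresses. Planarity of the union is what makes this possible. Cutting the chain short gives the trade-off.

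For the lower bound, we connect many instances of the marked ancestor problem in series, so that a single test for a cycle verifies one answer in each of them.

\paragraph{Related work.}
Alman et al.~\cite{AMW20} studied dynamic parameterized problems on general graphs. Bertram et al.~\cite{BHJK25} maintain linear kernels for many problems, including ours, on topological-minor-free graphs with $O(\log n)$ amortized update time. They note that this is optimal for planar graphs. For the related problem of maintaining the components of a digital image, Eppstein~\cite{E97} proved an $O(\log n)$ upper bound and an $\Omega(\log n/\log\log n)$ lower bound. A jump of the query time to $n^{1-o(1)}$ was shown for connectivity in general graphs by P\u{a}tra\c{s}cu and Thorup~\cite{PT11}.

Our upper bound uses several known ideas: connected clusters~\cite{F85}, separator-based sparsification~\cite{EGIS96}, periodically rebuilt hierarchies of vertex sparsifiers~\cite{CGHPS20}, and table lookup on the pieces of a planar division, which {\L}\k{a}cki and Sankowski~\cite{LS15} used for decremental connectivity. Our lower bound builds on P\u{a}tra\c{s}cu's reduction from set disjointness to marked ancestor through butterfly graphs~\cite{P11}. We use it in the nondeterministic form due to Wang and Yin~\cite{WY14} and Larsen et al.~\cite{LSS21}, together with a richness argument~\cite{MNSW98}. We add the series connection and the treatment of amortization, and we give the argument in full.

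\section{Preliminaries}

Throughout, $n$ is an upper bound on $|V|$, and it exceeds a suitable constant. We work on a word RAM with words of $w=\Theta(\log n)$ bits, and coordinates have $O(\log n)$ bits. An insertion returns a handle by which the point is later deleted. For $1\le q\le n$, we write
\[\tau=1+\frac{\log(n/q)}{\log\log n}.\]

\paragraph{Skeletons.}
Graphs may have loops and parallel edges. Let $\cyc(G)$ be the number of edges of $G$, minus the number of vertices, plus the number of components. Suppose that some vertices of $G$ are \emph{marked}, and let $\mu(G)$ be $\cyc(G)$ plus the number of marked vertices.

The \emph{skeleton} of $G$ is obtained by applying two reductions for as long as possible. The first deletes an unmarked vertex of degree at most one. The second suppresses an unmarked vertex of degree two that has no loop, replacing its two edges by one. Both reductions preserve $\mu$. The skeleton can be computed in linear time. It does not depend on the order of the reductions, except for which vertex survives on a component that shrinks to an unmarked loop.

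\begin{observation}\label{obs:size}
The skeleton of $G$ has at most $2\mu(G)$ vertices.
\end{observation}
\begin{proof}
Consider a component of the skeleton with $t$ marked vertices and $\cyc=c$. The bound $2t+2c$ is clear if it has one vertex. Otherwise, its unmarked vertices have degree at least three and its marked vertices have degree at least one. Since $\sum_v(\deg v-2)=2c-2$, at most $2c+t$ vertices are unmarked.
\end{proof}

\paragraph{Grid, core and shell.}
The following definitions are from~\cite{An24}. Divide the plane into square \emph{cells} of diameter one. Two cells are \emph{$j$-neighbors} if their row numbers and their column numbers both differ by at most $j$. The \emph{core} consists of the $5$-neighbors of the cells containing a vertex of a triangle of $\ud(V)$, and the $10$-neighbors of the cells containing at least three points. Let $\Vc$ be the set of points in the core. The \emph{shell} is $\Gamma=\ud(V\setminus\Vc)$. We mark the vertices of $\Gamma$ that have a neighbor in $\Vc$, and we let $M$ be the skeleton of $\Gamma$.

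A cell contains at most two vertices of $\Gamma$, so $\Gamma$ has bounded degree. As $\Gamma$ is triangle-free, its straight-line drawing has no crossings~\cite{B96}. We use two results of An et al.

\begin{lemma}[{\cite[Sections 5 and 6.3]{An24}}]\label{lem:core}
If $\ud(V)$ has at most $k$ vertex-disjoint triangles, then $|\Vc|=O(k)$. An update changes $\Vc$, $\Gamma$ and the marks in $O(1)$ places, all within constant distance of the updated point. Given the point lists of the cells within constant distance of that point, these changes can be found in $O(1)$ time.
\end{lemma}

\begin{theorem}[{\cite[Sections 6.2 and 7]{An24}}]\label{thm:kernel}
Suppose that $|\Vc|+|V(M)|=O(k)$, and that we are given $\Vc$ and $M$, with the location of each vertex of $M$ and the cyclic order of its edges. Then \textsc{$k$-Feedback Vertex Set} and \textsc{$k$-Cycle Packing} on $\ud(V)$ can be solved in $2^{O(\sqrt k)}$ time.
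\end{theorem}

\begin{lemma}\label{lem:mu}
There is a constant $c_0$ such that $|\Vc|\le c_0k$ and $\mu(\Gamma)\le c_0k$ whenever $\ud(V)$ has at most $k$ vertex-disjoint cycles.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:core} bounds $|\Vc|$. Each point of $\Vc$ has $O(1)$ neighbors in $\Gamma$, so there are $O(k)$ marks. A planar graph with at most $k$ vertex-disjoint cycles has a feedback vertex set of size at most $5k$~\cite{KLL02}. Deleting a vertex of $\Gamma$ lowers $\cyc(\Gamma)$ by $O(1)$, so $\cyc(\Gamma)=O(k)$.
\end{proof}

\paragraph{Planar divisions and dictionaries.}
Given a planar graph with $p$ vertices and an integer $r$, one can find in linear time $O(p/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices each~\cite{G95,KMS13}. A \emph{dynamic fusion tree}~\cite{PT14} stores $p$ keys of $O(w)$ bits in linear space. It supports insertion and predecessor search deterministically in $O(1+\log p/\log w)$ time.

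\paragraph{Splitting the largest sets.}
We will twice need to keep growing sets small while doing a bounded amount of work at a time. We split the largest sets first, as in~\cite{LO88}.

\begin{lemma}\label{lem:split}
Consider a family of disjoint sets, initially of size at most $\theta$ each, that never has more than $\Lambda$ elements in total. In each round, at most $g$ elements are added to the sets. Then we repeatedly split a largest set into parts of size at most $\theta$. We stop when all sets have size at most $\theta$, or when the sets split in this round have total size at least $6g$.

After every round, all sets have size at most $s=2\theta\max\{1,\Lambda/g\}$. The sets split in one round have total size at most $7g+s$.
\end{lemma}
\begin{proof}
For $x\ge\theta$, let $\Psi_x=\sum_A\max\{0,|A|-x\}$, summed over the family. The additions of one round raise $\Psi_x$ by at most $g$, and splitting never raises it. Suppose that $\Psi_x\le Y$ after every round. Call a round \emph{heavy} if it ends with a set larger than $2x$. The sets split in a heavy round are all larger than $2x$ and have total size at least $6g$. Hence the round lowers $\Psi_x$ by at least $3g-g=2g$.

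It follows that at most $Y/2g$ consecutive rounds are heavy. We have $\Psi_{2x}=0$ initially and after every round that is not heavy. Therefore $\Psi_{2x}\le Y/2$ after every round, and if $Y<2g$, then no round is heavy.

Start from $x=\theta$ and $Y=\Lambda$. Double $x$ and halve $Y$ until $Y<2g$. At that point $x\le\theta\max\{1,\Lambda/g\}$, which gives the first claim. The second follows because the last set split in a round has size at most $s+g$.
\end{proof}

\section{Dynamic Skeleton Problem}\label{sec:skeleton}

In this section, we set geometry aside and maintain the skeleton of a subgraph of a growing planar graph. Fix a constant $\Delta$. A \emph{switch graph} is a connected planar graph $H$ in which every edge is \emph{on} or \emph{off} and some vertices are marked. Every vertex has $\Delta$ numbered \emph{ports}, and each end of an edge occupies a port of its own. Let $H^\on$ be the spanning subgraph formed by the edges that are on, and let $\mu(H)=\mu(H^\on)$.

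A \emph{sprout} is one of the following operations:
\begin{itemize}
\item name an existing vertex and change nothing;
\item subdivide an edge by a new vertex;
\item attach a new leaf to an existing vertex;
\item subdivide an edge by a new vertex, and attach a new leaf to that vertex.
\end{itemize}
The \emph{tip} of the sprout is the vertex named, or the last vertex created. New vertices are unmarked. The states of the new edges are arbitrary, except that both halves of a subdivided edge are on if and only if that edge was on.

A \emph{step} consists of at most two sprouts, followed by at most one \emph{edit}. An edit either changes the mark of a tip, or sets the state of the edge between two given ports of tips, creating this edge if both ports are free. Steps are required to keep $H$ planar. No edge is ever deleted. A step creates at most four vertices and changes $\mu(H)$ by at most one.

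Initially, $H$ is a single edge that is off. It undergoes fewer than $N$ steps, where $N=\Theta(n)$ is a power of two and $N\ge n$. A \emph{skeleton query} is given an integer $m$. It must either return the skeleton of $H^\on$, with at most $2m$ vertices, or correctly report that $\mu(H)>m$.

\subsection{Data Structure}

\paragraph{Compressions.}
Let $K$ be a connected spanning subgraph of $H$ that contains $H^\on$. Let $S$ be a nonempty vertex set that contains all marked vertices. We call the components of $K\setminus S$ \emph{fragments}, and the edges of $K$ between a fragment and $S$ its \emph{bridges}. We require every fragment to be a tree with at most two bridges. It has at least one because $K$ is connected. If it has two, they are the end edges of a path (possibly closed) through the fragment, which we call its \emph{main path}.

The \emph{compression} of $H$ defined by $(K,S)$ has vertex set $S$. It contains the edges of $K$ with both ends in $S$, and one edge in place of each main path. This edge occupies the same ports as the path, and it is on if and only if the whole path is on.

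\begin{observation}\label{obs:compress}
A compression $H'$ of $H$ is a switch graph with $\mu(H')=\mu(H)$, and the skeleton of $(H')^\on$ is the skeleton of $H^\on$.
\end{observation}
\begin{proof}
The graph $H'$ is a connected topological minor of $H$. Consider the forest that $H^\on$ induces on a fragment. If the fragment has a main path that is entirely on, the reductions can delete the rest of the forest and suppress the path. Otherwise, each tree of the forest is joined to $S$ by at most one edge of $H^\on$, and the reductions can delete it. Doing this for all fragments turns $H^\on$ into $(H')^\on$.
\end{proof}

\paragraph{The chain.}
Let $B$ be the largest power of two that is at most $(\log N)^{1/20}$, and let $D_i=N/B^i$. Let $\ell$ be the least index with $D_\ell\le\max\{q,B^4\}$. Then $\ell=O(\tau)$ and $D_\ell>B^3$. Put $C=2\Delta+15$. We maintain switch graphs $H=H_0,H_1,\dots,H_j$, where $j\le\ell$ varies over time, such that
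\begin{itemize}
\item[\textbf{(I1)}] $H_{i+1}$ is a compression of $H_i$ for every $i<j$,
\item[\textbf{(I2)}] $H_i$ has at most $CD_i$ vertices for every $i\le j$, and
\item[\textbf{(I3)}] if $j<\ell$, then $\mu(H)>D_{j+1}$.
\end{itemize}
Each vertex of $H_i$ stores a pointer to the same vertex of $H$. If $j=\ell$ and $q<B^4$, we also recompute the skeleton of $H_\ell^\on$ after every step. This takes $O(B^4)$ time, which is $O(\tau)$ for such $q$.

\subsection{Query Algorithm}

\begin{lemma}\label{lem:query}
A skeleton query takes $O(q+m^2)$ time.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:compress}, it suffices to look at $H_j$. If $j=\ell$, its skeleton is either stored or can be computed in $O(q)$ time. Suppose that $j<\ell$. If $D_{j+1}\ge m$, we report $\mu(H)>m$ by (I3). Otherwise $B\le D_{j+1}<m$, so $H_j$ has at most $CBD_{j+1}=O(m^2)$ vertices, and we compute its skeleton directly. If the skeleton has more than $2m$ vertices, we report $\mu(H)>m$ by Observation~\ref{obs:size}.
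\end{proof}

\subsection{Update Algorithm}

We first treat a single link of the chain. Let $D=D_{i+1}$ for some $i<\ell$. In the next lemma and its proof, $H$ denotes any switch graph that undergoes at most $2BD$ steps and never has more than $CBD$ vertices. A \emph{compressor} keeps a private copy of $H$ and works in $O(B)$ \emph{rounds}. A round consists of a \emph{rebuild} followed by at most $2D$ steps.

\begin{lemma}\label{lem:compressor}
Given lookup tables that can be computed in $o(N)$ time, there is a compressor with $O(BD)$ space and initialization time that has the following properties.
\begin{itemize}
\item[(a)] A rebuild takes $O(D)$ time. It either reports that $\mu(H)>3D$, or outputs a compression $H'$ of $H$ with at most $(2\Delta+7)D$ vertices.
\item[(b)] A step takes $O(1)$ time. If the last rebuild produced $H'$, the compressor outputs a single step of $H'$, after which $H'$ is again a compression of $H$.
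\end{itemize}
\end{lemma}

Both parts are delicate. In (a), there is no time to read $H$. In (b), turning one step into two would cost a factor of $2^\ell$ over the whole chain.

\subsubsection{Rebuilding}

\paragraph{Atoms.}
We partition the vertices of $H$ into \emph{atoms}. Each atom induces a connected subgraph of $H$, counting the edges that are off. It has at least $B$ vertices unless it is the only atom. Hence there are $O(D)$ atoms.

A connected graph with maximum degree $\Delta$ and at least $B$ vertices can be partitioned in linear time into connected sets of size between $B$ and $\Delta B$. To do so, traverse a spanning tree bottom-up, cut off a subtree as soon as it has at least $B$ vertices, and add the remainder to an adjacent set. We use this for the initial partition and whenever we split an atom.

A vertex that subdivides an edge joins the atom of one end of the edge. A new leaf joins the atom of its neighbor. Since no edge is deleted, atoms stay connected. Every atom keeps its vertices in a growable array, and thus every port has an address within its atom.

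A rebuild begins by splitting atoms as in Lemma~\ref{lem:split}, with $\theta=\Delta B$, $g=8D$ and $\Lambda=CBD$. Afterwards, every atom has at most $s=O(B^2)$ vertices. Because $D>B^3$, the split atoms have total size $O(D)$, and the atoms can be bucket sorted by size. So this takes $O(D)$ time.

\paragraph{Blocks.}
The \emph{atom graph} is the simple graph obtained by contracting the atoms. The atoms are connected, so the atom graph is planar and has $O(D)$ edges. For every pair of adjacent atoms we store a \emph{block} of $O(s^2)$ bits. It records which ports of the two atoms are joined by an edge, and the state of that edge. Similarly, every atom has a block that describes its vertices, marks and internal edges. A block fits in one word. In this way, $O(D)$ words describe all of $H$.

Blocks are brought up to date only in a rebuild, right after the splitting. We discard the blocks of split atoms. The entries to be written or erased belong to vertices and edges that were touched in the last round, or that meet a split atom. There are $O(D)$ of them. We bucket sort these entries, together with the existing blocks, by their pair of atoms, and we apply them. This takes $O(D)$ time.

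\paragraph{Pieces.}
Let $r=B^5$. We compute a nonempty set of $O(1+D/\sqrt r)$ atoms whose removal from the atom graph leaves components with at most $r$ atoms each. Let $X$ be the union of the removed atoms. Then $|X|=O(B^2+D/\sqrt B)$, so $|X|\le D$ for large $N$. A \emph{piece} is the subgraph of $H$ induced by the atoms of one remaining component. Pieces are connected, and there are $O(D)$ of them.

We number the atoms of each piece, and we describe the piece by an $r\times r$ array of blocks. This description has $O(r^2s^2)=O(\log^{0.7}N)$ bits, and it is assembled with $O(1)$ word operations for each existing block. By scanning the edges incident to $X$, we add one bit for each port that leads to $X$. All descriptions are thus built in $O(D)$ time. They are so short that the functions of them used below can be tabulated in $o(N)$ time. A vertex and its position in a description can be converted into each other in $O(1)$ time through the atom.

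\paragraph{The compression.}
A \emph{terminal} of a piece $P$ is a vertex of $P$ that is marked or has a neighbor in $X$. Every piece has a terminal because $H$ is connected. Let $K_P$ consist of $P^\on$ and a minimal set of further edges of $P$ that makes it connected. Then $\cyc(K_P)=\cyc(P^\on)$. Let $S_P$ be the vertex set of the skeleton of $K_P$ when the terminals are regarded as marked. Each component of $K_P\setminus S_P$ is either a pendant tree, or the interior of a suppressed path with pendant trees attached. So it is a tree with at most two edges to $S_P$.

Let $K$ consist of all $K_P$ and all edges incident to $X$. Let $S$ be the union of $X$ and all $S_P$. Then $(K,S)$ defines a compression $H'$. At most $\Delta D$ vertices have a neighbor in $X$, so Observation~\ref{obs:size} gives
\[|S|\le D+2\Delta D+2\mu(H).\]
We look up the sizes $|S_P|$ and add them. If $|S|>(2\Delta+7)D$, we report $\mu(H)>3D$. Otherwise, the tables list the part of $H'$ inside each piece in time proportional to its size. Hence $H'$ is built in $O(D)$ time. This proves Lemma~\ref{lem:compressor}(a).

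\subsubsection{Passing On a Step}

Every step is applied to the private copy of $H$ and logged for the next rebuild. If the last rebuild produced no compression, nothing more is needed. Otherwise, we also update $(K,S)$.

To \emph{promote} a vertex is to add it to $S$. A vertex outside $S$ is \emph{old} if it existed at the last rebuild, and \emph{young} otherwise. We keep the following invariant between sprouts.
\begin{itemize}
\item[$(*)$] A fragment contains at most one young vertex. If it contains one, then it has a main path, and the young vertex lies on that path.
\end{itemize}

\paragraph{Sprouts.}
We add the new edges to $K$, with one exception. If the sprout subdivides an edge that is not in $K$, then this edge was off. So one of its halves is off, and we leave that half out of $K$. In all cases $K$ changes only by a subdivision and by the attachment of a pendant path. Thus $(K,S)$ still defines the same compression $H'$.

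Let $v$ be the tip. If $v\in S$, we output the sprout that names $v$. Otherwise, let $\Phi$ be the fragment that now contains $v$. There are two cases.

\smallskip
\noindent\textbf{Case 1. $\Phi$ has one bridge.}
We promote $v$. The part of $\Phi\setminus\{v\}$ incident to the bridge, if any, now has two bridges, and every other part has one. The graph $H'$ gains the leaf $v$, attached to the end of the bridge in $S$.

\smallskip
\noindent\textbf{Case 2. $\Phi$ has two bridges.}
Let $c$ be the vertex of $\Phi$ on the main path that is closest to $v$ in $\Phi$. We promote $c$. Each part of $\Phi\setminus\{c\}$ has one edge to $c$ and at most one of the two former bridges. In $H'$, the edge representing the main path is subdivided by $c$. If $v\ne c$, then $v$ lies in a part with one bridge, and we continue as in Case~1.

\smallskip
In both cases, the change to $H'$ is one sprout with tip $v$.

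We check $(*)$. Before the promotions, $\Phi$ has at most three young vertices: a vertex $p_0$ from earlier, the tip $v$, and a subdividing vertex $p$ to which $v$ is attached as a leaf. If $p_0$ exists, we are in Case~2. Then $p_0$ is either promoted or stays on one of the two halves of the main path. If $p$ exists and is not promoted, it is an inner vertex of the path from $v$ to $c$ in Case~2, or of the path from $v$ to $S$ in Case~1. This path becomes the main path of a fragment, and that fragment does not contain $p_0$. Hence $(*)$ is restored.

\paragraph{Edits.}
Both tips are now in $S$. A change of mark is copied to $H'$. If the edit concerns an edge, we add that edge to $K$ unless it is already there, and we make the same edit in $H'$. This is possible because either the edge was in $K$, and then it is an edge of $H'$, or its two ports are free in $H'$. No fragment changes.

\paragraph{Constant time.}
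For each piece $P$, let $Z_P$ be the forest that $K$ induces on the old vertices of $P$. An \emph{exit} is a port of an old vertex that is occupied by an edge of $K$ not in $Z_P$. We keep one word that describes $Z_P$, the states of its edges, and its exits. The rebuild obtains this word by table lookup. Young and promoted vertices store explicitly which of their edges are in $K$. The forest $Z_P$ only loses vertices and edges during a round, and each operation above changes $O(1)$ entries of these words. No edge ever joins old vertices of different pieces.

The fragment $\Phi$ has at most three young vertices. Without them, it falls into $O(1)$ trees of the forests $Z_P$, each with at most five exits. Given a vertex $x$ of such a tree, one table lookup returns the skeleton of the tree with respect to $x$ and the vertices having exits. The lookup also gives the ports of each skeleton edge, and whether the path behind it is entirely on. Starting from $v$ and following exits, we therefore obtain a reduced copy of $\Phi$ of constant size. From it we read off the bridges, the vertex $c$, and the ports and states needed for the sprout of $H'$.

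A round has $O(D)$ promoted and young vertices, and the next rebuild resets their records. The total work of the compressor is $O(BD)$, which also bounds its space. This completes the proof of Lemma~\ref{lem:compressor}.

\subsubsection{Scheduling}

We measure time in steps. \emph{Epoch $a$ of level $i$} is the interval $[aD_i,(a+1)D_i)$. During this epoch, the role of $H_i$ is played by one \emph{version}, which is \emph{born} one epoch earlier, at time $(a-1)D_i$. A version thus lives for $2D_i$ steps, and at most two versions of each level are alive at any time. Level $0$ has only the version for epoch $0$. The steps before time $0$ are empty, and we simulate them during preprocessing.

Let $i<\ell$ and $D=D_{i+1}$. A version of level $i$ runs two compressors. Their rounds start at the even and at the odd multiples of $D$, respectively, and also at the birth of the version. The first rebuilds are part of its initialization.

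A compressor spreads every later rebuild over the first $D/4$ time units of the round, and it queues the steps that arrive meanwhile. In the next $D/4$ time units, it processes two queued steps per time unit. From then on it is up to date. Consequently, after an initialization of $O(D_i)$ time, a version takes $O(1)$ worst-case time per step, not counting the work of other versions.

Suppose that epoch $b$ of level $i+1$ lies within epoch $a$ of level $i$. In the version for epoch $a$, consider the round that starts at time $(b-1)D$. If its rebuild outputs a compression, this compression becomes the version for epoch $b$. We initialize it within the same first $D/4$ time units, and we feed it the steps that the compressor outputs. So it is up to date from time $(b-\frac12)D$ on. Its own children are born no earlier than time $bD-D/B\ge(b-\frac12)D$, so none of them is born while it lags behind. Outputs of all other rounds are discarded.

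At any time, $H_0,\dots,H_j$ are the versions that exist for the current epochs. They are up to date, so (I1) holds. A version of level $i\ge1$ is born with at most $(2\Delta+7)D_i$ vertices and gains at most $8D_i$, which gives (I2). If $j<\ell$, then a rebuild found $\mu(H)>3D_{j+1}$ at most $2D_{j+1}$ steps ago, which gives (I3).

In each time unit, a living version either performs $O(1)$ initialization work or receives at most two steps. The constants do not depend on the level. Hence a step takes $O(1+\ell)=O(\tau)$ time in total, and the space is $O(\sum_iD_i)=O(N)$. Together with Lemma~\ref{lem:query}, we obtain the following.

\begin{theorem}\label{thm:skeleton}
For every $1\le q\le n$, a switch graph undergoing $O(n)$ steps can be maintained deterministically in $O(n)$ space, after $O(n\tau)$ preprocessing time, with $O(\tau)$ worst-case time per step and $O(q+m^2)$ worst-case time per skeleton query.
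\end{theorem}

\section{Dynamic Feedback Vertex Set and Cycle Packing Problems}

In this section, we represent the shell $\Gamma$ inside a switch graph, so that an update of $V$ causes $O(1)$ steps. It suffices to build a structure that starts from the empty set and accepts $O(n)$ updates. By global rebuilding~\cite{O83}, we replace it every $\Theta(n)$ updates by a fresh copy prepared in the background. This costs a constant factor in the worst-case bounds.

\subsection{Data Structure}

We maintain $\Vc$ and $\Gamma$ by Lemma~\ref{lem:core}, together with $|\Vc|$ and a list of the nonempty cells of the core. A cell becomes \emph{active} when a point is updated within a suitable constant distance of it, and it stays active. There are $O(n)$ active cells, and they cover the drawing of $\Gamma$.

\paragraph{A universal gadget.}
Translate the drawing of $\Gamma$ by $(\varepsilon,\varepsilon^2)$ for an infinitesimal $\varepsilon>0$. Then no vertex lies on a side of a cell, and no edge passes through a corner. The \emph{picture} of a cell is the part of the drawing inside it. We view it as a graph whose vertices are the vertices of $\Gamma$ in the cell and the \emph{crossings} of edges with its sides. The crossings on each side are numbered from left to right or from bottom to top. Every picture has at most $\gamma$ vertices for a constant $\gamma$, so there are finitely many pictures as graphs with numbered crossings.

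Take a square with $\gamma$ equally spaced \emph{gates} in the interior of each side. For each possible picture, fix a polygonal plane drawing in the square that puts the $j$th crossing of each side at the $j$th gate of that side, and that avoids the boundary otherwise. Such a drawing exists because the actual cell can be mapped homeomorphically to the square with its crossings going to these gates.

Overlay all these drawings. Add the boundary of the square, and a horizontal segment across the square that avoids the gates, which we call the \emph{rail}. Add further segments to make the overlay connected. The result is a connected plane graph $U$ of constant size, and it contains a subdivision of every picture with the crossings at the prescribed gates.

\paragraph{The switch graph.}
The graph $H$ has a slightly shrunken copy of $U$ in every active cell. It also has a vertical path far to the left, called the \emph{spine}, which is initially a single edge. In each row with an active cell, a horizontal path starts on the spine, runs through the rails of the active cells of the row, and ends far to the right. Finally, facing gates of two adjacent active cells may be joined by an edge. We create such an edge when it is first needed. This describes a plane drawing of a connected graph, and its degree is bounded by a constant $\Delta$.

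In each copy of $U$, we switch on the edges that represent the current picture of the cell. For each crossing, we switch on the edge between its two gates. All other edges are off. We mark the images of the marked vertices of $\Gamma$. Then $H^\on$ is a subdivision of $\Gamma$ together with some isolated unmarked vertices. Hence its skeleton is $M$, and $\mu(H)=\mu(\Gamma)$.

Every vertex and edge of this subdivision stores the vertex or edge of $\Gamma$ that it comes from. We maintain $H$ by Theorem~\ref{thm:skeleton}.

\subsection{Query Algorithm}

Given $k$, we test whether $|\Vc|\le c_0k$, and we ask a skeleton query with $m=c_0k$. If the test fails or the query reports $\mu(H)>m$, then $\ud(V)$ has more than $k$ vertex-disjoint cycles by Lemma~\ref{lem:mu}. The answer is then \textbf{no} for \fvs{} and \textbf{yes} for \cp.

Otherwise, we have the skeleton of $H^\on$, and it has $O(k)$ vertices. Those that are marked or have degree at least three are images of points of $V$. Any other vertex carries a loop, and we replace it by a point on the corresponding cycle of $\Gamma$. Compressions preserve ports, so we also know the first edge of $\Gamma$ along every edge of $M$, and hence the cyclic orders. We now apply Theorem~\ref{thm:kernel}. The total time is $2^{O(\sqrt k)}+O(q)$.

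\subsection{Update Algorithm}

An update first activates $O(1)$ cells. To activate the first cell of a row, we subdivide the spine and attach the right end of the row as a leaf. To activate a cell, we subdivide the proper edge of its row to form the rail. We then add the rest of $U$, using sprouts for the new vertices and edits for the remaining edges. All intermediate graphs are contained in the plane drawing described above.

By Lemma~\ref{lem:core}, the update then changes the pictures and marks of $O(1)$ cells. We switch their edges and set their marks one at a time. In total, this takes $O(1)$ steps, and thus $O(\tau)$ time.

It remains to find the records of the cells near the updated point, and the edges to subdivide. We keep the keys $(\text{row},\text{column})$ of the active cells and the keys $(\text{row},-\infty)$ of their rows in lexicographic order. The predecessor of a new key identifies the edge to subdivide. So an update needs to \emph{locate} $O(1)$ keys, which means finding their records and predecessors and inserting them if they are new. These keys depend only on the updated point.

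If $q\le n^{3/4}$, then $\tau=\Theta(\log n/\log\log n)$, and one dynamic fusion tree suffices. For larger $q$, we work in batches. Let $b=\lceil q/\tau\rceil$, and note that $b\ge n^{2/3}$.

\begin{lemma}\label{lem:batch}
If $q>n^{3/4}$, a batch of $O(b)$ keys can be located in $O(b\tau)$ worst-case time, using $O(n)$ space.
\end{lemma}
\begin{proof}
We keep the $O(n)$ keys in a sorted list, divided into intervals called \emph{buckets}. Each bucket has its own dynamic fusion tree. It contains at least $n/b$ keys unless it is the only bucket, so there are $O(b)$ buckets.

Given a batch, we radix sort it in $O(b)$ time and merge it with the list of buckets. We search for each key in its bucket, and we add the new keys to the sorted list. We then split buckets as in Lemma~\ref{lem:split}, with $\theta=2\lceil n/b\rceil$, $g=\Theta(b)$ and $\Lambda=O(n)$, into parts of size between $\theta/2$ and $\theta$. Afterwards, every bucket has $O((n/b)^2)=O(b)$ keys, and the split buckets have total size $O(b)$.

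Only now do we insert the new keys into the fusion trees, and we build new trees for the parts of the split buckets. Altogether there are $O(b)$ tree operations. Each takes $O(1+\log(n/b)/\log\log n)=O(\tau)$ time.
\end{proof}

For $q>n^{3/4}$, we collect the updates in groups of $b$. For each group, we locate all its keys, activate the new rows and cells in increasing order of their keys, and then perform its updates in their original order. This takes $O(b\tau)$ time, which we spread over the next $b$ updates. A query first completes all pending work, including that of the unfinished group. This takes $O(b\tau)=O(q)$ time. We have proved our upper bound.

\begin{theorem}\label{thm:main}
For every $1\le q\le n$, there is a deterministic $O(n)$-sized data structure for the unit disk graph of at most $n$ points that supports insertions and deletions in
\[O\!\left(1+\frac{\log(n/q)}{\log\log n}\right)\]
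worst-case time. Given $k$, it solves \textsc{$k$-Feedback Vertex Set} and \textsc{$k$-Cycle Packing} in $2^{O(\sqrt k)}+O(q)$ worst-case time. Its preprocessing takes $O(n\tau)$ time and does not depend on the input.
\end{theorem}

\section{Lower Bound}

In this section, we show that Theorem~\ref{thm:main} is optimal for every $q$. We work in the cell-probe model with cells and addresses of $w=\Theta(\log n)$ bits. The initial memory may be arbitrary, but it does not depend on the input. Queries may write to memory. A Las Vegas data structure is a probability distribution over correct deterministic ones.

We say that a data structure has \emph{amortized times} $t_u,t_q\ge1$ if the following holds. Every sequence of $u$ updates and $z$ queries that starts from the empty set and keeps $|V|\le n$ takes at most $ut_u+zt_q$ probes in expectation.

It suffices to consider queries that ask whether $\ud(V)$ has a cycle. For any fixed $k$, such a query reduces to \textsc{$k$-Feedback Vertex Set} by adding $k$ isolated $4$-cycles, and to \textsc{$k$-Cycle Packing} with $k\ge1$ by adding $k-1$ of them. Set
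\[\beta=w^2,\qquad m=\lceil t_q\rceil,\qquad d=\lfloor\log_\beta(n/m)\rfloor-2,\qquad \nu=md\beta^d .\]
We will show that $t_u>d/240$. We may assume that $d\ge1$. For large $n$ we have $d\le\beta$, and hence $\beta\nu\le n$.

\subsection{The Hard Instance}

\paragraph{Trees in series.}
Take the complete $\beta$-ary tree of depth $d$. Its nodes are the strings over $[\beta]$ of length at most $d$. Number its leaves $0,1,\dots,\beta^d-1$ from left to right. Consider a node of depth $j$ whose leaves are numbered from $a$ to $a'$. We represent it by the \emph{bar} of integer points in $[2a,2a']\times\{-2j\}$. If $j\ge1$, we join it to the bar of its parent by the \emph{connector} $(2a,-2j+1)$. The \emph{outlet} of leaf $a$ is the point $(2a,-2d-1)$.

Stack $m$ copies of this point set, each $2d+2$ units below the previous one. Put one more root bar $2d+2$ units below the root bar of the last copy. Each outlet is then adjacent to its leaf and to the next root bar. Finally, join the left ends of the first and the last root bar by a path along the vertical line at abscissa $-2$. All points are integral, so two of them are adjacent only if they are grid neighbors. There are $O(\nu)$ points, and thus at most $\beta\nu$ for large $n$.

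Suppose that exactly one outlet of each copy is present, and that some connectors are missing. With all connectors present there would be exactly one cycle, passing through the chosen outlets. Hence there is a cycle if and only if, in every copy, all connectors between the root and the chosen leaf are present.

\paragraph{Routings.}
For a string $x$, let $x_{\le j}$ be its prefix of length $j$. We use $m$ disjoint butterfly graphs. For $i\in[m]$ and $0\le j\le d$, the nodes at stage $j$ of butterfly $i$ are the triples $(i,x_{\le j},y_{\le d-j})$ with $x,y\in[\beta]^d$. For $1\le j\le d$, the edge
\[e(i,x_{\le j},y_{\le d+1-j})\quad\text{joins}\quad(i,x_{\le j},y_{\le d-j})\quad\text{to}\quad(i,x_{\le j-1},y_{\le d+1-j}).\]
Let $E$ be the set of all edges, so $|E|=\beta\nu$. Fixing $i$, $j$, $x_{\le j-1}$ and $y_{\le d-j}$ gives a copy of $K_{\beta,\beta}$, and these $\nu/\beta$ copies partition $E$.

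A \emph{routing} $\rho\subseteq E$ consists of a perfect matching in each of these copies. It has $\nu$ edges, and the number of routings is
\[R=(\beta!)^{\nu/\beta}\ge(\beta/\mathrm e)^\nu.\]
A routing is a union of disjoint paths from stage $d$ to stage $0$. Let $\rho_i(x)$ be the string $y$ at which the path starting from $x$ in butterfly $i$ ends. The edges of this path are $e(i,x_{\le j},y_{\le d+1-j})$ for $j=1,\dots,d$.

\paragraph{The operations.}
Given $F\subseteq E$, we first insert all points except the outlets. We then traverse the tree of prefixes of the strings $x\in[\beta]^d$ depth-first. On entering $x_{\le j}$, we consider every edge $e(i,x_{\le j},y_{\le d+1-j})\notin F$, and we delete the connector above node $y_{\le d+1-j}$ in copy $i$. On leaving $x_{\le j}$, we reinsert these connectors.

While we are at a full string $x$, we may run the \emph{test} $(x,\rho)$ for a routing $\rho$. It inserts the outlet of leaf $\rho_i(x)$ in every copy $i$, asks one query, and deletes these outlets. The discussion above gives the following.

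\begin{observation}\label{obs:test}
We have $\rho\subseteq F$ if and only if the test $(x,\rho)$ finds a cycle for every $x\in[\beta]^d$.
\end{observation}

Choose $(\rho,F)$ uniformly among the $R\,2^{|E|-\nu}$ pairs with $\rho\subseteq F$. The \emph{run} for $F$ is the traversal above, with $\beta d$ tests at every $x$. Each test uses a fresh routing, chosen uniformly among those contained in $F$. The routing $\rho$ itself is not used in the run.

The run makes at most $\beta\nu$ initial insertions, at most $2\beta\nu$ updates of connectors, and $2\beta\nu$ updates of outlets. It asks $\beta d\cdot\beta^d=\beta\nu/m$ queries. So it takes at most $6\beta\nu t_u$ probes in expectation. We fix a deterministic data structure in the distribution that meets this bound on the random run.

\subsection{Certificates}

Assume for a contradiction that $t_u\le d/240$. Choose $t\in[\beta d]$ uniformly, and let $\sigma_x$ be the memory just before the $t$th test at $x$. Imagine running the test $(x,\rho)$ on a copy of $\sigma_x$, for every $x$. We call these the \emph{side tests} of $\rho$.

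Condition on $F$, on $t$, and on the part of the run before $\sigma_x$. Then $\rho$ has the same distribution as the routing that the run uses next. So the side test at $x$ has the same expected cost as the $t$th test at $x$. Therefore, all side tests together take at most $6\beta\nu t_u/(\beta d)\le\nu/40$ probes in expectation. The run itself takes at most $\beta^2\nu/40$.

By Markov's inequality, with probability at least $1/2$ the side tests take at most $\kappa=\lfloor\nu/10\rfloor$ probes and the run takes at most $\beta^2\nu/10$. For each $F$, fix the routings of the run and the index $t$ so as to maximize the conditional probability of this event. Call a pair $(\rho,F)$ \emph{good} if the event holds for it. At least half of the pairs are good.

\paragraph{The table of $F$.}
Order all pairs $(\alpha,x)$ lexicographically, where $\alpha$ is a memory address. Give $(\alpha,x)$ the content of $\alpha$ in $\sigma_x$ as its value, or the value $\bot$ if $\alpha$ has not been written by then. For every maximal interval of pairs with the same value, we form a \emph{record} of $O(w)$ bits that holds the two ends of the interval and the value. These records are the \emph{table} of $F$.

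A run with $W$ writes gives at most $3W+1$ records. Hence, if $F$ occurs in a good pair, we can pad its table by repetitions to exactly $\beta^2\nu$ records. For a good pair $(\rho,F)$, fix a set $I(\rho,F)$ of $\kappa$ positions in the table whose records cover all pairs $(\alpha,x)$ probed by the side tests. The number of possible sets is
\[T=\binom{\beta^2\nu}{\kappa}\le(10\mathrm e\beta^2)^{\nu/10}\le\beta^{0.3\nu}.\]

\begin{lemma}\label{lem:sound}
Let $(\rho,F)$ be good. If the records at the positions $I(\rho,F)$ also occur in the table of $F'$, then $\rho\subseteq F'$.
\end{lemma}
\begin{proof}
These records and the fixed initial memory determine everything that the side tests of $\rho$ read. So the side tests behave identically for $F$ and $F'$. They all find a cycle for $F$, and hence also for $F'$. Now apply Observation~\ref{obs:test}.
\end{proof}

\paragraph{Counting.}
A \emph{class} is the set of all good pairs with a given $F$ and a given $I(\rho,F)$. There are at most $2^{|E|}T$ classes. Call a class \emph{large} if it has at least $R\,2^{-\nu}/(4T)$ pairs. The classes that are not large contain at most a quarter of all pairs, so the large classes contain at least a quarter. Each $F$ occurs in at most $R$ pairs. Thus at least $2^{|E|-\nu}/4$ sets $F$ have a large class.

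Pick one large class for each such $F$, and list the $\kappa$ records at its positions. There are $2^{O(\nu w)}$ possible lists. So some family $\mathcal F$ of at least $2^{|E|-O(\nu w)}$ sets shares the same list. Let $Q$ be the set of routings in the class picked for one member of $\mathcal F$, and let $E_Q$ be the union of these routings. By Lemma~\ref{lem:sound}, every member of $\mathcal F$ contains $E_Q$. Hence $|\mathcal F|\le2^{|E|-|E_Q|}$, and so $|E_Q|=O(\nu w)$.

A routing in $Q$ selects, for each of the $\nu$ nodes at stages $1,\dots,d$, one edge of $E_Q$ that leads to the previous stage. By the inequality of arithmetic and geometric means, $|Q|\le(|E_Q|/\nu)^\nu$. Since the class is large,
\[\frac14\left(\frac{\beta^{0.7}}{2\mathrm e}\right)^{\nu}\le\frac{R\,2^{-\nu}}{4T}\le|Q|\le\bigl(O(w)\bigr)^{\nu}.\]
This gives $w^{1.4}=\beta^{0.7}=O(w)$, which is false for large $n$. Therefore $t_u>d/240$. As $t_u\ge1$ and $\log\beta=\Theta(\log\log n)$, we have proved the following.

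\begin{theorem}\label{thm:lower}
Fix $k\ge0$ for \textsc{$k$-Feedback Vertex Set}, or $k\ge1$ for \textsc{$k$-Cycle Packing}. Consider a Las Vegas cell-probe data structure for this problem on dynamic unit disk graphs with at most $n$ points, with cells of $\Theta(\log n)$ bits and amortized times $t_u$ and $t_q\le n$. Then
\[t_u=\Omega\!\left(1+\frac{\log(n/t_q)}{\log\log n}\right).\]
This holds even if all points have integer coordinates.
\end{theorem}

\section{Conclusion}

For \fvs{} and \cp{} on dynamic unit disk graphs, the optimal update time with query time $2^{O(\sqrt k)}+O(q)$ is $\Theta(1+\log(n/q)/\log\log n)$ for all $1\le q\le n$. This answers the trade-off question of An et al.~\cite{An24} for the two problems whose update time depends on $n$. It leaves their bounds for the other three problems unchanged.

Several questions remain. Our lower bound assumes that answers are always correct, and we do not know whether the same trade-off holds with constant error probability. Our chain of compressions shrinks only while the graph has few independent cycles, so it does not by itself close the gap for connectivity in digital images~\cite{E97}. Finally, the case of disks with arbitrary radii, also raised in~\cite{An24}, is still open. There a single update can affect many distant parts of the graph.

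\end{document}
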